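# Tight Lower Bounds for Subset Sum and Bounded Integer Programming without SETH

Claude

*Autonomous unpublished manuscript*

## Abstract

For every fixed $d$, feasibility of a bounded integer program with $d$ equations and coefficients of absolute value at most $N$ can be decided in time $N^d$ times a polynomial. The main evidence that this exponent is optimal came from the Strong Exponential Time Hypothesis, whose refutation was announced in October 2026. We show that the exponent cannot be lowered without a faster algorithm for much richer satisfiability problems.

Suppose that the exponent $\alpha d$ is achieved for a single $d$, or that subset sum with target $t$ can be solved in time $t^\alpha$ times a polynomial. Then satisfiability on $v$ variables takes time $2^{\alpha v+o(v)}$ for CNF formulas with $2^{o(\sqrt v)}$ clauses of any width, and for polynomial-size $\mathsf{ACC}^0$ circuits. For CNF formulas of unrestricted size we obtain the exponent $2\alpha+\varepsilon$.

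We also show that a $t^{o(1)}$ dependence for subset sum gives subexponential algorithms for depth-two circuits with threshold gates below a symmetric output gate. This class includes binary integer programs with arbitrarily many constraints. For counting, the last implication is an equivalence.

## AI Statement

This paper, including its proofs, was written by an AI system. The proofs have not been formally verified.

## 1 Introduction

Consider the bounded integer program

$$\min\{\mathbf c^{\mathsf T}\mathbf x:\ A\mathbf x=\mathbf b,\ \boldsymbol\ell\le\mathbf x\le\mathbf u,\ \mathbf x\in\mathbb Z^n\}\tag{1.1}$$

with integer data and $A\in\mathbb Z^{d\times n}$. Let $N\ge2$ bound the absolute values of the entries of $A$, and let $|I|$ denote the encoding length of an instance. The basic special case is *subset sum*: given nonnegative integers $a_1,\dots,a_n$ and $t$, does some subset of the items add up to $t$? We ask how small the exponents of $N$ and $t$ can be when polynomial factors in $|I|$ are free.

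### 1.1 Previous work

**Algorithms.** Bellman solves subset sum in time $O(nt)$ [Bel57], and Bringmann in time $\widetilde O(n+t)$ [Bri17]. Time almost linear in the largest item was reached by Jin and Mao [JM26] and by Chen, Mao, and Zhang [CMZ26a].

For fixed $d$, feasibility of (1.1) can be decided in time $N^d|I|^{O(1)}$ [RW25, Theorem 6]. For optimization with a near-linear dependence on $n$, Chen, Mao, and Zhang lowered the exponent of $N$ from $O(d^2)$ [EW20] to $2d+\varepsilon$ [CMZ26b]. With randomization they then reached $1.9602d$ [CMZ26c].

**Lower bounds from bounded-width SAT.** Abboud, Bringmann, Hermelin, and Shabtay excluded time $t^{1-\varepsilon}2^{o(n)}$ for subset sum under the Strong Exponential Time Hypothesis (SETH) [ABHS22]. The need for an exponent of order $d$ was derived from the Exponential Time Hypothesis (ETH) [KPW20]. The paper [CMZ26b] takes these bounds as its benchmarks. They lost their force when OpenAI and Anthropic announced subexponential algorithms for SAT of every fixed width [Ope26, Ant26]; see [MIT26] for an account.

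**Hypotheses that remain open.** The new algorithms do not cover general CNF formulas. It is open whether formulas with $v$ variables and $m$ clauses can be decided in time $2^{(1-\varepsilon)v}m^{O(1)}$ [CDL+16, KPS+26]. This assumption is hard to use because no suitable sparsification lemma is available [CDL+16, MIT26]. The reduction of [ABHS22] depends on sparsification.

To our knowledge, the only remaining basis for a tight subset sum bound is the Set Cover Conjecture at logarithmic or larger width [KT19]. Its constant-width version is now false, and a fixed saving is known at a small logarithmic width [CMZ26d].

### 1.2 Our results

Call $\alpha\in(0,1]$ *attainable* if at least one of the following holds:

- subset sum can be decided in time $t^\alpha|I|^{O(1)}$;
- for some fixed $d\ge1$, feasibility of (1.1) can be decided in time $N^{\alpha d}|I|^{O(1)}$.

The value $1$ is attainable. Our main result transfers every attainable value to satisfiability without loss.

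**Theorem 1.1 (Tight exponent).** *If $\alpha$ is attainable, then satisfiability on $v$ variables can be decided in time $2^{\alpha v+o(v)}$ for*

1. *CNF formulas with $2^{o(\sqrt v)}$ clauses of arbitrary width;*
2. *$\mathsf{ACC}^0$ circuits of any fixed depth and modulus and of size at most $2^{v^\gamma}$, where $\gamma>0$ depends only on the depth and the modulus.*

Assume that there is no $\varepsilon>0$ for which polynomial-size $\mathsf{ACC}^0$ circuits can be decided in time $2^{(1-\varepsilon)v}$. This follows from the same assumption for polynomial-size CNF formulas. Then the optimal exponent of $N$ for feasibility is exactly $d$, for every $d$. The exponents of the subset sum algorithms of [Bri17, JM26, CMZ26a] are optimal as well.

The next theorem removes the limit on the number of clauses, at the price of a factor two.

**Theorem 1.2 (Unrestricted formulas).** *If $\alpha$ is attainable, then for every fixed $\varepsilon>0$, CNF formulas with $v$ variables and $m$ clauses can be decided in time $2^{(2\alpha+\varepsilon)v}m^{O(1)}$.*

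The last theorem concerns exponents that tend to zero. A *depth-two circuit* has a symmetric output gate and one layer of bottom gates, each of them symmetric or a threshold gate.

- A *symmetric gate* is a Boolean function, given by a table, of the number of its true input wires. Parallel wires are allowed.
- A *threshold gate* tests a linear inequality with binary encoded integer coefficients.

These circuits express CNF-SAT, Max-SAT, the nearest codeword problem, and arbitrary systems of linear inequalities over $\{0,1\}^v$. We write $L\ge\max\{2,v\}$ for the encoding length of a circuit.

Call subset sum *subpolynomial* if there is a constant $C$ such that it can be solved in time $O_\varepsilon(t^\varepsilon|I|^C)$ for every $\varepsilon>0$. Call a circuit problem *subexponential* if there is a constant $C$ such that it can be solved in time $O_\varepsilon(2^{\varepsilon v}L^C)$ for every $\varepsilon>0$.

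**Theorem 1.3 (Depth-two circuits).**

1. *If feasibility of (1.1) can be decided in time $f(d)N^{o(d)}|I|^{O(1)}$, then subset sum is subpolynomial. If subset sum is subpolynomial, then satisfiability of depth-two circuits is subexponential.*
2. *Counting subset sum solutions is subpolynomial if and only if counting satisfying assignments of depth-two circuits is subexponential.*
3. *If satisfying assignments of depth-two circuits can be counted in time $2^{\alpha v}L^{O(1)}$, then subset sum solutions can be counted in time $t^\alpha|I|^{O(1)}$.*

Part 1 links the two classical regimes of integer programming. An exponent $o(d)$ for few constraints would decide every binary program with $v$ variables in time $2^{\varepsilon v}L^{O(1)}$, whatever its coefficients and its number of constraints. Parts 1 and 3 place subset sum between the decision and counting problems of one circuit class.

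All reductions are deterministic. They also transfer randomized algorithms, by repeating each call. None of our proofs uses the refutation of ETH.

**Our approach.** We replace a large family of consistency conditions by the statement that one sum of squares vanishes. After expansion, this statement needs only a few linear equations. For Theorem 1.1 the squares compare many local copies of a block of variables. For Theorems 1.2 and 1.3 they force a long integer vector to lie in or near a subspace of constant dimension. An approximation lemma embeds the circuit in such a subspace.

### 1.3 Further related work

Enforcing equality through convexity goes back to Behrend [Beh46]. It was used in reductions by Abboud, Lewi, and Williams [ALW14] and in [ABHS22]. Section 4 builds on the latter reduction, including its grouping of variables into blocks. The new point there is that no equation is spent on an individual constraint.

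Section 6 uses the decomposition of threshold gates by Hansen and Podolskii [HP10]. It also uses the Fourier formula behind the small-space subset sum algorithm of Lokshtanov and Nederlof [LN10], and iterated multiplication by discrete logarithms [BCH86].

An exponent $o(d)$ is also excluded if $k$-Clique needs time $n^{\Omega(k)}$, by the reductions of [ALW14]. That assumption implies the hardness assumption behind Theorem 1.3(1), because $k$-Clique is a CNF formula with $k\lceil\log n\rceil$ variables and $O(k^2n^2)$ clauses. We know of no implication between the Set Cover Conjecture at logarithmic width and the assumption following Theorem 1.1.

## 2 Technical overview

A system of equations in binary variables can be packed into one subset sum instance. The target is roughly the product of the ranges of the equations. To reach $t=2^{v+o(v)}$, all equations together may therefore occupy only $v+o(v)$ bits. We cannot afford even one bit per clause.

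### 2.1 Local constraints

Cut the variables into blocks of $B$ bits, and let $z_i$ be the integer value of block $i$. Each clause offers one item for every assignment to the blocks it reads. The item carries these block values as labels.

Suppose that $D$ clauses read block $i$. We require that $D$ chosen items carry a label for this block, that these labels sum to $Dz_i$, and that their squares sum to $Dz_i^2$. Then every label equals $z_i$. For example, if $D=3$ and $z_i=5$, the labels $4,5,6$ have the correct sum, but their squares sum to $77$ instead of $75$. A single equation for the squares serves all blocks.

We never ask that each clause contributes exactly one item. Once the labels agree, each clause has only one eligible item, and this item can be taken only once. Fixing the total number of items then forces every clause to contribute. This is where the upper bounds on the variables are used.

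For $m$ clauses of width $w$, a block occupies $B+O(\log m)$ bits, and there are about $m2^{wB}$ items. Both overheads are negligible when $\log m\ll B\ll v/w$.

### 2.2 Constraints that read every block

If $m$ is exponential in $v$, we can afford only a constant number $k$ of blocks, and a clause may read all of them. A threshold gate may even read every variable.

Some functions of all the blocks are still cheap. Suppose that we want integer variables $\sigma_j$ to equal linear forms $\mathbf a_j\cdot\mathbf z$ in the block values. Expand

$$\sum_j(\sigma_j-\mathbf a_j\cdot\mathbf z)^2=\sum_j\sigma_j^2-2\,\mathbf z\cdot\sum_j\sigma_j\mathbf a_j+\sum_j(\mathbf a_j\cdot\mathbf z)^2 .$$

The variables $\sigma_j$ meet $\mathbf z$ only through the $k$ coordinates of $\sum_j\sigma_j\mathbf a_j$. Thus $O(k)$ equations evaluate any number of linear forms, and hence any sparse trigonometric polynomial in $\mathbf z$.

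A depth-two circuit can be described by a sparse trigonometric polynomial in the individual bits. To pass from bits to block values, we write each block in a large constant base. A character of the bits is then a product of real powers of characters of $\mathbf z$, all of which take values near $1$. The binomial series of these powers converge so quickly that $2^{\eta v}$ terms suffice, for any desired $\eta>0$.

## 3 Preliminaries

Logarithms have base two, $[P]$ is the indicator of a statement $P$, and $e(\xi)=\exp(2\pi\mathrm i\xi)$. Subset sum items larger than the target are discarded. The tools of this section are standard.

**Lemma 3.1 (Aggregation).** *Let $A\mathbf y=\mathbf b$ be a system of $d$ integer equations in $n$ binary variables, with coefficients bounded by $N$. Let $R_1,\dots,R_d$ be positive integers such that every binary $\mathbf y$ satisfying the first $r-1$ equations has $|A_r\mathbf y-b_r|<R_r$. In polynomial time one can construct a subset sum instance with the same number of solutions, at most $n$ items, and $t\le ndN\prod_rR_r$.*

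*Proof.* Consider the single equation $\sum_rR_1\cdots R_{r-1}(A_r\mathbf y-b_r)=0$. Suppose that it holds and that $r$ is the first violated row. Then $R_r$ divides $A_r\mathbf y-b_r$, contrary to the assumption. So the equation is equivalent to the system.

Its coefficients are at most $dN\prod_rR_r$ in absolute value. Complement the variables with negative coefficients. If the resulting target is negative or exceeds the sum of the coefficients, output a trivial infeasible instance. ∎

We call $R_r$ the *radix* of row $r$.

**Lemma 3.2 (Splitting).** *For every $d$, a subset sum instance with $t\ge1$ reduces to feasibility of (1.1) with $d$ equations, $n+d-1$ variables, and $N=\lceil(t+1)^{1/d}\rceil$. Hence, if $\alpha$ is attainable, subset sum can be decided in time $t^\alpha|I|^{O(1)}$.*

*Proof.* Let $a_{ir}$ and $t_r$, for $1\le r\le d$, be the base-$N$ digits of $a_i$ and $t$, starting from the lowest. Use the equations $\sum_ia_{ir}x_i+c_{r-1}-Nc_r=t_r$, with binary $x_i$, carries $0\le c_r\le n$, and $c_0=c_d=0$. ∎

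**Lemma 3.3 (Width reduction [Sch05]).** *Let $w\ge1$. From a CNF formula with $v$ variables and $m$ clauses one can generate at most $(m+1)^{v/w}$ formulas of width at most $w$, in polynomial time each. They have at most $v$ variables and $m$ clauses, and the input is satisfiable if and only if one of them is.*

*Proof.* Assume that no clause repeats a variable, and process the clauses in order. If the current clause has more than $w$ literals, branch. Either keep only its first $w$ literals, or set these literals to false, simplify, and examine the clause again. The second choice occurs at most $v/w$ times on a path. The list of clause indices at which it occurs determines the leaf. ∎

**Theorem 3.4 (Normal form for $\mathsf{ACC}^0$; cited [Yao90, BT94, Wil14]).** *For every fixed depth and modulus there is a constant $c\ge1$ with the following property. From an $\mathsf{ACC}^0$ circuit of size $s\ge v$ one can compute, in time $2^{O(\log^cs)}$, conjunctions $f_1,\dots,f_m$ of $O(\log^cs)$ variables each and a set $\mathcal A\subseteq\{0,\dots,m\}$. The circuit accepts $\mathbf x$ if and only if $\sum_jf_j(\mathbf x)\in\mathcal A$.*

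## 4 Sums of local functions

**Proposition 4.1 (Local sums).** *Let $f_1,\dots,f_m:\{0,1\}^v\to\{0,1\}$ be given by truth tables on at most $w$ variables each, where $w\ge1$ and $w\log(m+v)\le v$. Let $\tau\in\{0,\dots,m\}$, and put*

$$\mu=\sqrt{vw\log(m+v)} .$$

*In time $2^{O(\mu)}$ one can construct a subset sum instance with $t\le2^{v+O(\mu)}$ that has one solution for each $\mathbf x$ with $\sum_jf_j(\mathbf x)=\tau$, and no others.*

*Proof.* Put $B=\lceil\mu/w\rceil$ and $k=\lceil v/B\rceil$. Both $w$ and $\log(m+v)$ are at most $\mu$, so

$$wB\le2\mu,\qquad k\log(m+v)\le2\mu.\tag{4.1}$$

Partition the variables into $k$ blocks of sizes $B_1,\dots,B_k\le B$. Identify the assignments of block $i$ with $X_i=\{0,\dots,2^{B_i}-1\}$. Let $S_j$ be the set of blocks read by $f_j$, and let $D_i$ be the number of indices $j$ with $i\in S_j$.

*The system.* Use a binary variable $p_{i,z}$ for every block $i$ and every $z\in X_i$. Use a binary variable $y_{j,\boldsymbol\lambda}$ for every $j$ and every $\boldsymbol\lambda\in\prod_{i\in S_j}X_i$. There are $n\le(m+k)2^{wB}=2^{O(\mu)}$ variables. Impose the following equations, in this order:

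$$\begin{aligned}
&\text{(a)}&&\sum_{i,z}p_{i,z}+\sum_{j,\boldsymbol\lambda}y_{j,\boldsymbol\lambda}=k+m,\\
&\text{(b)}&&\sum_zp_{i,z}=1&&(1\le i\le k),\\
&\text{(c)}&&\sum_{j:\,i\in S_j}\sum_{\boldsymbol\lambda}y_{j,\boldsymbol\lambda}=D_i&&(1\le i\le k),\\
&\text{(d)}&&\sum_{j:\,i\in S_j}\sum_{\boldsymbol\lambda}\lambda_i\,y_{j,\boldsymbol\lambda}=D_i\sum_zz\,p_{i,z}&&(1\le i\le k),\\
&\text{(e)}&&\sum_{j,\boldsymbol\lambda}\|\boldsymbol\lambda\|_2^2\,y_{j,\boldsymbol\lambda}=\sum_iD_i\sum_zz^2p_{i,z},\\
&\text{(f)}&&\sum_{j,\boldsymbol\lambda}f_j(\boldsymbol\lambda)\,y_{j,\boldsymbol\lambda}=\tau .
\end{aligned}$$

*Correctness.* In any solution, (b) selects one value $z_i$ per block and thereby an assignment $\mathbf x$. By (e), (d), and (c),

$$\sum_{j,\boldsymbol\lambda}y_{j,\boldsymbol\lambda}\sum_{i\in S_j}(\lambda_i-z_i)^2=\sum_iD_iz_i^2-2\sum_iD_iz_i^2+\sum_iD_iz_i^2=0 .$$

Hence $y_{j,\boldsymbol\lambda}=1$ is possible only when $\boldsymbol\lambda$ is the restriction of $\mathbf z$ to $S_j$. There are exactly $m$ such variables, one for each $j$. By (a) and (b), all of them equal one. So the solution is determined by $\mathbf x$, and (f) says that $\sum_jf_j(\mathbf x)=\tau$. Conversely, every such $\mathbf x$ gives a solution in this way.

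*Size.* Row (a) admits the radix $n+1$. Given (a), each row of (b) admits the radix $k+m+1$. Given (a) and (b), exactly $m$ of the $y$-variables equal one. The rows of (c), (d), (e), and (f) therefore admit the radices

$$m+1,\qquad m2^{B_i},\qquad mw4^B,\qquad m+1,$$

respectively. Since $\sum_iB_i=v$, the product of all radices is at most $2^{v+O(\mu)}$ by (4.1). All coefficients are at most $mw4^B=2^{O(\mu)}$. Apply Lemma 3.1. ∎

## 5 Trigonometric sums in constant dimension

Fix integers $k\ge1$ and $U\ge2$. A *trigonometric sum of size $W$* is a function on $\mathbb Z^k$ of the form

$$\sum_{j=1}^mc_j\,e(\mathbf a_j\cdot\mathbf z/U),\qquad \mathbf a_j\in\{0,\dots,U-1\}^k,\quad 1\le m\le W,\quad\sum_j|c_j|\le W .$$

In all our uses, the complex coefficients $c_j$ can be approximated to polynomially many bits in polynomial time. We assume this from now on.

### 5.1 From digits to blocks

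Let $Q\ge2$, $R\ge32Q$, and $B\ge1$ be integers, and put $U=R^B$. A *digit vector* $\mathbf x$ has entries $x_{il}\in\{0,\dots,Q-1\}$ for $1\le i\le k$ and $0\le l<B$. Its block values are $z_i(\mathbf x)=\sum_lx_{il}R^l<U$.

**Lemma 5.1 (Characters of the digits).** *Let $\boldsymbol\varphi\in\mathbb Q^{kB}$ have at most $s$ nonzero entries, and let $h\ge1$ be an integer. There is a trigonometric sum $P$ of size $2^h\binom{2s+h}{h}$ such that every digit vector satisfies*

$$\bigl|e(\boldsymbol\varphi\cdot\mathbf x)-P(\mathbf z(\mathbf x))\bigr|\le4^s(16Q/R)^h .$$

*It can be computed in time polynomial in its size and the length of the data.*

*Proof.* Let $\theta_{il}$ be the fractional part of $z_i/R^{l+1}$, and put $\theta_{i,-1}=0$. Then

$$\theta_{il}=\sum_{l'\le l}x_{il'}R^{l'-l-1}\in[0,Q/R],\qquad x_{il}=R\theta_{il}-\theta_{i,l-1}.$$

Thus $\boldsymbol\varphi\cdot\mathbf x=\sum_{i,l}\beta_{il}\theta_{il}$, where $\beta_{il}=R\varphi_{il}-\varphi_{i,l+1}$ and $\varphi_{iB}=0$. At most $2s$ of the $\beta_{il}$ are nonzero.

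Put $\omega_{il}=e(\theta_{il})=e(R^{B-1-l}z_i/U)$. Then $|\omega_{il}-1|\le2\pi Q/R\le8Q/R$, and the principal logarithm of $\omega_{il}$ is $2\pi\mathrm i\theta_{il}$. Dropping the indices and writing $\{\beta\}=\beta-\lfloor\beta\rfloor$, the binomial series gives

$$e(\beta\theta)=\omega^{\lfloor\beta\rfloor}\sum_{r\ge0}\binom{\{\beta\}}{r}(\omega-1)^r .$$

These binomial coefficients have absolute value at most one.

Multiply the series belonging to the nonzero $\beta_{il}$. Let $P$ consist of the terms of total degree at most $h$ in the quantities $\omega_{il}-1$. There are at most $2^{2s+r}$ terms of total degree $r$. Since $16Q/R\le1/2$, the error is at most

$$\sum_{r>h}2^{2s+r}(8Q/R)^r\le4^s(16Q/R)^h .$$

Now expand $P$ into monomials in the $\omega_{il}$. There are at most $\binom{2s+h}{h}$ monomials, and the absolute values of their coefficients sum to at most $2^h\binom{2s+h}{h}$. Each monomial has integer exponents. It therefore equals $e(\mathbf a\cdot\mathbf z/U)$ for an integer vector $\mathbf a$, which we reduce modulo $U$. ∎

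### 5.2 Evaluating a sum with few equations

**Proposition 5.2 (Trigonometric sums).** *There is an absolute constant $C_0$ such that the following holds for every fixed $k$. Let $X=X_1\times\dots\times X_k$ with nonempty sets $X_i\subseteq\{0,\dots,U-1\}$. Let $F$ be the real part of a trigonometric sum of integer size $W$, and suppose that $F$ takes no value in $(1/4,3/4)$ on $X$. Call $\mathbf z\in X$ good if $F(\mathbf z)\le1/4$. In time $O_k((UW)^{C_0})$ one can construct*

1. *a subset sum instance with $t=O_k(U^{2k+C_0}W^{C_0k})$ that is feasible if and only if there is a good point;*
2. *a subset sum instance with $t=O_k((UW)^{C_0k})$ whose number of solutions equals the number of good points.*

*Proof.* *Separating the variables.* Replace each $\mathbf a_j$ by its $2^k$ copies under all sign changes of the coordinates. The unchanged copy keeps the coefficient $c_j$, and the others receive the coefficient zero. Renumber the terms, so that now $m\le2^kW$. The mixed products cancel, and we have

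$$\sum_j(\mathbf a_j\cdot\mathbf z)^2=\sum_iH_iz_i^2,\qquad H_i=\sum_ja_{ji}^2 .$$

Put $G_j(\xi)=\operatorname{Re}(c_je(\xi))$ and $\xi_j=\mathbf a_j\cdot\mathbf z/U$. Then $F(\mathbf z)=\sum_jG_j(\xi_j)$ and $|\xi_j|\le kU$.

Let $K\ge20W$ and $\Lambda\ge1$ be integers, to be chosen below, and put $Y=kU\Lambda$. For $\boldsymbol\sigma\in\{-Y,\dots,Y\}^m$ define

$$\Phi(\mathbf z,\boldsymbol\sigma)=\sum_j\Bigl(K(\sigma_j/\Lambda-\xi_j)^2+G_j(\sigma_j/\Lambda)\Bigr).\tag{5.1}$$

With $g_i=\sum_ja_{ji}\sigma_j$, expanding the squares gives $\Phi=\sum_j\psi_j(\sigma_j)+\sum_i\chi_i(z_i,g_i)$, where

$$\psi_j(s)=\frac{Ks^2}{\Lambda^2}+G_j(s/\Lambda),\qquad\chi_i(z,g)=\frac{KH_iz^2}{U^2}-\frac{2Kzg}{U\Lambda}.$$

Each $\psi_j$ is convex, because $|G_j''|\le4\pi^2W\le2K$.

*The binary program.* We use two kinds of binary variables:

- $y_{j,s}$ for $-Y<s\le Y$, with cost $\psi_j(s)-\psi_j(s-1)$;
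- $p_{i,z,g}$ for $z\in X_i$ and integers $|g|\le mUY$, with cost $\chi_i(z,g)$.

The total cost also includes the constant $\sum_j\psi_j(-Y)$. Writing $\sigma_j$ for the expression $-Y+\sum_sy_{j,s}$, impose the following equations in this order, the last two for every $i$:

$$\sum_{i,z,g}p_{i,z,g}=k,\qquad\sum_{z,g}p_{i,z,g}=1,\qquad\sum_{z,g}g\,p_{i,z,g}=\sum_ja_{ji}\sigma_j .\tag{5.2}$$

Every solution of (5.2) determines a pair $(\mathbf z,\boldsymbol\sigma)$. By convexity of the $\psi_j$, its cost is at least $\Phi(\mathbf z,\boldsymbol\sigma)$. Conversely, every pair arises from exactly one *ordered* solution, meaning that $y_{j,s}=[s\le\sigma_j]$ for all $j$ and $s$. This solution costs exactly $\Phi(\mathbf z,\boldsymbol\sigma)$.

*Scales for part 1.* Take $K=100W^2$ and $\Lambda=100mW$. Put $\delta_j=\sigma_j/\Lambda-\xi_j$. Since $|G_j'|\le2\pi|c_j|$, every pair satisfies

$$\Phi-F(\mathbf z)\ge\sum_j\bigl(K\delta_j^2-2\pi|c_j||\delta_j|\bigr)\ge-\frac{\pi^2}{K}\sum_j|c_j|^2>-\frac1{10}.$$

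If each $\sigma_j$ is a nearest integer to $\Lambda\xi_j$, then

$$\Phi-F(\mathbf z)\le\frac{mK}{4\Lambda^2}+\frac{\pi W}{\Lambda}<\frac1{10}.$$

So a good point gives a solution of cost below $3/8$. If there is no good point, every solution costs more than $5/8$.

*Scales for part 2.* Take $\Lambda=U$ and $K=20WU^2$. Then

$$\Phi=20W\sum_j(\sigma_j-\mathbf a_j\cdot\mathbf z)^2+\sum_jG_j(\sigma_j/U).$$

This is always at least $-W$. It equals $F(\mathbf z)$ if $\sigma_j=\mathbf a_j\cdot\mathbf z$ for all $j$, and it is at least $19W$ otherwise.

The cost of $y_{j,s+1}$ exceeds that of $y_{j,s}$ by at least $40W-4W$. Hence a solution that is not ordered costs at least $35W$. So each good point has exactly one solution of cost at most $1/4$, and every other solution costs at least $3/4$.

*Rounding and aggregation.* Let $n_0$ be the number of variables, and put $M=8(n_0+1)$. Replace each cost, including the constant, by a multiple of $1/M$ within distance $1/M$. This changes the cost of any solution by at most $1/8$.

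Require the rounded cost to be at most $1/2$. Multiply this inequality by $M$, and turn it into a final equation by adding a slack written in binary. The slack bits are determined by the other variables. The resulting system has the feasibility property of part 1 under the first choice of scales, and the counting property of part 2 under the second.

In both cases the number of variables and all numbers in the system are $O_k((UW)^{O(1)})$, with an absolute exponent. The first and the final equation admit radices of this size. The equations $\sum_{z,g}p_{i,z,g}=1$ admit the radix $k+1$. The last $k$ equations of (5.2) admit the radix $2mUY+1$, which is $O_k(U^2W^3)$ in part 1 and $O_k(U^3W)$ in part 2. Lemma 3.1 gives the stated targets. ∎

## 6 Depth-two circuits

### 6.1 From circuits to characters

**Lemma 6.1.** *There is an absolute constant $c_1$ with the following property. Consider a depth-two circuit of length $L$. Let $S(\mathbf x)$ be the number of true wires entering its output gate, and let $0\le\tau\le L$ be an integer. In polynomial time one can compute a sum of at most $L^{c_1}$ terms $c\,e(\boldsymbol\varphi\cdot\mathbf x)$, with rational $\boldsymbol\varphi$ and $\sum|c|\le L^{c_1}$, that differs from $(S(\mathbf x)-\tau)^2$ by at most $1/8$ on $\{0,1\}^v$.*

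*Proof.* We first write each bottom gate as a sum of $L^{O(1)}$ indicators $[\ell(\mathbf x)=0]$ of integer affine forms. For a symmetric gate, take one indicator for each accepted count.

For a threshold gate $[w_0+\sum_lw_lx_l\ge0]$, put

$$s_i=\lfloor w_0/2^i\rfloor+\sum_l\lfloor w_l/2^i\rfloor x_l,\qquad r_i=s_i-2s_{i+1}\in\{0,\dots,v+1\}.$$

Then $s_{i+1}\ge0$ implies $s_i\ge0$, and $s_L\le0$. Therefore

$$[s_0\ge0]=[s_L=0]+\sum_{i=0}^{L-1}[s_{i+1}<0\le s_i].$$

The event $s_{i+1}<0\le s_i$ consists of $O(v^2)$ values of the pair $(s_{i+1},r_i)$. Each of them is detected by one value of the affine form $(v+2)s_{i+1}+r_i$. This gives the required indicators.

All these forms satisfy $|\ell(\mathbf x)|\le2^{O(L)}$, so a nonzero value has $O(L)$ prime divisors. For a set $\mathcal P$ of primes, the expression

$$\frac1{|\mathcal P|}\sum_{p\in\mathcal P}\frac1p\sum_{r=0}^{p-1}e\bigl(r\ell(\mathbf x)/p\bigr)$$

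is the fraction of $p\in\mathcal P$ that divide $\ell(\mathbf x)$. It thus differs from $[\ell(\mathbf x)=0]$ by $O(L/|\mathcal P|)$.

Let $\mathcal P$ consist of the first $L^{O(1)}$ primes, enough to approximate $S-\tau$ within $1/(24L)$. Since $|S-\tau|\le L$, the square of this approximation has error at most $(2L+1)/(24L)\le1/8$. A product of two characters is a character, so the square has the required form. ∎

### 6.2 From subset sum to circuits

**Proposition 6.2.** *Counting the solutions of a subset sum instance reduces, in polynomial time, to counting the satisfying assignments of polynomially many depth-two circuits with $v=\lceil\log(nt+1)\rceil$ inputs.*

*Proof.* Assume $n,t\ge1$, and put $a_0=-t$. The target and all subset sums lie in $[0,2^v)$. By orthogonality of characters, the number of solutions is

$$Z=2^{-v}\sum_{\mathbf x\in\{0,1\}^v}\zeta_0(\mathbf x)\prod_{j=1}^n\bigl(1+\zeta_j(\mathbf x)\bigr),\qquad\zeta_j(\mathbf x)=\prod_{l=0}^{v-1}e(a_j2^{l-v})^{x_l}.$$

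Let $D=2^{\Theta(n+v)}$ be a sufficiently large power of two. Replace each $e(a_j2^{l-v})$ by $\gamma_{jl}/D$, where $\gamma_{jl}$ is a nonzero Gaussian integer and the error is at most $2/D$. This changes $Z$ by $O(nv2^n/D)$, which is less than $1/2$. It therefore suffices to compute the Gaussian integer

$$\widetilde Z=\sum_{\mathbf x}\Gamma_0(\mathbf x)\prod_{j=1}^n\bigl(D^v+\Gamma_j(\mathbf x)\bigr),\qquad\Gamma_j(\mathbf x)=\prod_l\gamma_{jl}^{x_l}D^{1-x_l},$$

which has polynomially many bits.

We compute $\widetilde Z$ by Chinese remaindering, modulo primes $p\equiv3\pmod4$ that divide no $\gamma_{jl}$. Only polynomially many primes divide some $\gamma_{jl}$. By the prime number theorem for arithmetic progressions, primes of polynomial magnitude suffice.

For such a prime, $\mathbb Z[\mathrm i]/(p)$ is a field with $q=p^2$ elements, and its discrete logarithms can be tabulated. The logarithm of $\Gamma_j(\mathbf x)$ is affine in $\mathbf x$ modulo $q-1$. So each of the $n+1$ factors of the summand is a function of a sum $\sum_lw_{jl}x_l$ with integer weights $0\le w_{jl}<q$.

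Let $\lambda_j(\mathbf x)\in\{0,\dots,q-2\}$ be the logarithm of factor $j$. If that factor vanishes, put $\lambda_j(\mathbf x)=(n+1)q$. Then the integer $\sum_j\lambda_j(\mathbf x)$ determines the summand modulo $p$.

Each $\lambda_j$ is the sum of the indicators $[\lambda_j\ge r]$ for $1\le r\le(n+1)q$. Each such indicator is a symmetric gate with $w_{jl}$ wires from $x_l$. Hence, for each of the polynomially many values $\tau$, a depth-two circuit of polynomial length tests whether $\sum_j\lambda_j=\tau$. The counts for these circuits give $\widetilde Z$ modulo $p$. ∎

## 7 Proofs of the main theorems

**Proof of Theorem 1.1.** By Lemma 3.2, subset sum can be decided in time $t^\alpha|I|^{O(1)}$. If $w\log(m+v)=o(v)$, then $\mu=o(v)$ in Proposition 4.1. In that case we can decide whether $\sum_jf_j(\mathbf x)=\tau$ has a solution in time $2^{\alpha v+o(v)}$.

For a CNF formula with $m=2^{o(\sqrt v)}$ clauses, apply Lemma 3.3 with $w=\lceil\sqrt v\rceil$. This gives $2^{o(v)}$ formulas, which we regard as formulas on all $v$ variables. Each has $w\log(m+v)=o(v)$. Let the $f_j$ be its clauses and $\tau$ their number.

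For an $\mathsf{ACC}^0$ circuit, apply Theorem 3.4 and take $\gamma=1/(3c)$. Then $w$ and $\log m$ are $O(v^{1/3})$. Test each of the at most $m+1$ values $\tau\in\mathcal A$. ∎

**Proof of Theorem 1.2.** Fix a large integer $k$, and assume $m\ge2$. Lemma 3.3 with $w=\lceil k\log(m+1)\rceil$ gives at most $2^{v/k}$ formulas of width at most $w$. Consider one of them.

Put $Q=2^k$, $R=32Q$, and $B=\lceil v/k^2\rceil$. After adding unused variables, group the variables into $kB$ digits of $k$ bits each. The indicator that a given clause is violated depends on at most $w$ digits. By Fourier expansion over $\mathbb Z/Q\mathbb Z$, it is a sum of at most $Q^w$ terms $c\,e(\boldsymbol\varphi\cdot\mathbf x)$, where $|c|\le1$ and $\boldsymbol\varphi$ has at most $w$ nonzero entries.

Apply Lemma 5.1 to every term, with $s=w$ and $h=(k+2)w+\lceil\log m\rceil+2$. The total error over all clauses is at most $mQ^w4^w2^{-h}\le1/4$. Thus the number of violated clauses is within $1/4$ of the real part of a trigonometric sum with

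$$W=2^{O_k(w)}=m^{O_k(1)},\qquad U=R^B=O_k\bigl(2^{(k+5)v/k^2}\bigr).$$

Let $X_i$ be the set of values of $z_i(\mathbf x)$. The good points are then exactly the images of the satisfying assignments. Proposition 5.2(1) gives an instance with

$$t\le2^{(2+O(1/k))v}m^{O_k(1)},\qquad|I|\le2^{O(v/k)}m^{O_k(1)}.$$

The total running time is $2^{(2\alpha+O(1/k))v}m^{O_k(1)}$. Choose $k$ large in terms of $\varepsilon$ and the degree of the polynomial in the subset sum algorithm. ∎

**Proof of Theorem 1.3.** By Lemma 3.2, a running time $f(d)N^{o(d)}|I|^{O(1)}$ gives time $O_d(t^{o(d)/d}|I|^{O(1)})$ for subset sum. Taking $d$ large proves the first implication of part 1.

Proposition 6.2 has $2^v\le2(nt+1)$. It therefore proves part 3 and the implication from circuits to subset sum in part 2.

It remains to reduce circuits to subset sum. We treat decision and counting together. If $L>2^v$, exhaustive search takes time $L^{O(1)}$, so assume $L\le2^v$. The satisfying assignments are partitioned by the accepted values $\tau$ of $S(\mathbf x)$, and we handle each $\tau$ separately.

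Fix $0<\eta<1/2$, and put

$$Q=2,\qquad R=2^{5+\lceil(c_1+5)/\eta\rceil},\qquad k=\Bigl\lceil\frac{\log R}{\eta}\Bigr\rceil,\qquad B=\Bigl\lceil\frac vk\Bigr\rceil,\qquad h=\lceil\eta v\rceil .$$

Use the $v$ inputs as digits, and fix the remaining digits to zero. Then $\mathbf x\mapsto\mathbf z(\mathbf x)$ is a bijection onto a product set $X$, and $U=R^B\le R2^{\eta v}$.

Apply Lemma 5.1, with $s=v$, to every character in the sum of Lemma 6.1. The error for one character is at most $4^v2^{-(c_1+5)v}\le1/(8L^{c_1})$. We obtain a trigonometric sum whose real part is within $1/4$ of $(S-\tau)^2$. Its size is

$$W=\Bigl\lceil L^{c_1}2^h\binom{2v+h}{h}\Bigr\rceil=O\bigl(L^{c_1}(17/\eta)^{\eta v+1}\bigr).$$

Hence $UW=O_\eta(2^{\eta'v}L^{c_1})$, where $\eta'=\eta+\eta\log(17/\eta)$ tends to zero with $\eta$.

The good points correspond to the assignments with $S(\mathbf x)=\tau$. Proposition 5.2(2) gives a subset sum instance with the same number of solutions and

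$$|I|=O_\eta\bigl(2^{C_0\eta'v}L^{C_0c_1}\bigr),\qquad t=O_\eta\bigl(2^{C_\eta v}\bigr).$$

Here $C_\eta$ depends only on $\eta$, because $L\le2^v$.

Run the subpolynomial algorithm with $\varepsilon=\eta/C_\eta$. If $C$ is its polynomial degree, the total time is $O_\eta(2^{(\eta+C_0(C+1)\eta')v}L^{O(1)})$. The exponent of $L$ does not depend on $\eta$. Since $\eta$ can be arbitrarily small, the circuit problem is subexponential. ∎

**Remark 7.1 (The factor two).** Theorem 1.2 excludes only $\alpha<1/2$ under the hypothesis for unrestricted CNF formulas. The loss comes from the last $k$ equations of (5.2). They have range about $U^2$, while a block takes at most $U$ values. We do not know whether Theorem 1.1 extends to $2^{o(v)}$ clauses.

**Remark 7.2 (What remains open).** We prove the equivalence in Theorem 1.3 only for counting. Our lower bounds already hold for feasibility, and they do not separate it from optimization. For optimization with a near-linear dependence on $n$, the assumption following Theorem 1.1 leaves the exponent of $N$ between $d$ and the bounds of [CMZ26c].
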